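\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{defn}[prop]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bp}{\begin{pmatrix}}
\newcommand{\ep}{\end{pmatrix}}

\title{Reconnecting Weighted Shift Orbits to Construct Nearby Commuting Matrices for Ogata's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ogata, the macroscopic observables of $N$ identical quantum systems are close in norm to commuting observables when $N$ is large. For sites of dimension $d=2$, Herrera constructed such observables with error $O(N^{-1/7})$ and with real structure. He deduced this from a theorem on representations of $su(2)$ with decreasing multiplicities.

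We give a short, self-contained proof of both of Herrera's theorems, with slightly smaller constants. One change of basis reconnects the orbits of a weighted shift into short cycles, and a telescoping count shows that the reconnection is possible.

With different parameters, the same construction gives the error $O(N^{-1/2})$ in Ogata's theorem for $d=2$. This rate is optimal.
\end{abstract}

\section{Introduction}

\subsection{The Problem and its Context}

This paper concerns the approximation of macroscopic observables by commuting matrices in the operator norm. The macroscopic observable associated with $A\in M_d(\C)$ is
\[T_N(A)=\frac1N\sum_{k=1}^{N} I_d^{\otimes(k-1)}\otimes A\otimes I_d^{\otimes(N-k)}.\]
Commutators of these matrices have norm $O(1/N)$. Von Neumann (\cite{vN}) suggested that a macroscopic measurement really measures nearby observables that commute exactly.

Small commutators alone do not guarantee that such observables exist. They do for two self-adjoint matrices, by Lin's theorem (\cite{Lin}), for which Kachkovskiy and Safarov (\cite{KS}) found the optimal estimate. They do not for three (\cite{Davidson,Choi}), and the normalized spin matrices of a large irreducible representation of $su(2)$ form a counter-example (\cite{HL}). Ogata (\cite{Ogata}) proved that macroscopic observables do have nearby commuting observables, but her argument gives no rate.

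Herrera (\cite{H22,H24}) obtained an explicit rate for $d=2$. His proof braids the orbits of weighted shifts by repeated exchanges of pairs, cuts the braided orbits into almost normal weighted shifts, and then makes each of these normal by a recursive construction refining one of Berg (\cite{Berg75}). We know of no other quantitative proof.

\subsection{Main Results Overview}

We keep the conventions of \cite{H24}:
\[\sigma_1=\frac12\bp0&1\\1&0\ep,\quad \sigma_2=\frac12\bp0&i\\-i&0\ep,\quad \sigma_3=\frac12\bp-1&0\\0&1\ep,\quad \sigma_+=\sigma_1+i\sigma_2.\]
Theorem \ref{mainthm} below is the main theorem of \cite[Section 9.2]{H24}, on reducible representations of $su(2)$. It implies the following.

\begin{thm}\label{OgataThm}
For every $N\geq1$ there are commuting self-adjoint $Y_{i,N}\in M_{2^N}(\C)$, with $Y_{1,N}$, $iY_{2,N}$, $Y_{3,N}$ real, such that
\begin{align*}
\|T_N(\sigma_1)-Y_{1,N}\|,\ \|T_N(\sigma_2)-Y_{2,N}\|&\leq 5\,N^{-1/7},\\
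\|T_N(\sigma_3)-Y_{3,N}\|&\leq N^{-3/7}.
\end{align*}
Moreover, there is a linear map $Y_N:M_2(\C)\to M_{2^N}(\C)$ with commutative range such that $Y_N(A^\ast)=Y_N(A)^\ast$, $Y_N(A^T)=Y_N(A)^T$, and
\[\|T_N(A)-Y_N(A)\|\leq 15\,\|A\|\,N^{-1/7}.\]
In particular, if $A$ is self-adjoint, skew-adjoint, symmetric, antisymmetric, real, or imaginary, then so is $Y_N(A)$.
\end{thm}

This is the theorem of \cite[Section 1.3]{H24}, where the three constants are $6.29$, $1.09$ and $17.92$. Using \cite{KS}, Herrera also obtained the rate $N^{-1/5}$, without an explicit constant or the transpose symmetry. Our construction keeps both and reaches the best possible rate.

\begin{thm}\label{OptimalThm}
Theorem \ref{OgataThm} also holds with its three bounds replaced by
\[40\,N^{-1/2},\qquad 3\,N^{-1/2},\qquad 114\,\|A\|\,N^{-1/2},\]
respectively. Conversely, any commuting self-adjoint $Y_1,Y_2,Y_3\in M_{2^N}(\C)$ satisfy
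\[\max_i\|T_N(\sigma_i)-Y_i\|\geq\tfrac15N^{-1/2}.\]
\end{thm}

We do not treat $d\geq3$.

\subsection{Outline of Argument}

Section \ref{RepSec} recalls that a representation of $su(2)$ sends $\sigma_3$ to a diagonal matrix and $\sigma_+$ to a direct sum of weighted shifts. If we plot each basis vector by its shift weight and its $\sigma_3$-eigenvalue, the orbits trace out concentric semicircles.

We cut the orbits into blocks and label each block by a nearby point of a grid, so that each orbit becomes a walk on the grid. In Section \ref{ReconnectSec} we show that if the walks cross each edge equally often in the two directions, then the orbits can be reconnected into cycles of at most two blocks. On such a cycle the weight and the eigenvalue are nearly constant. Making them constant gives all three commuting matrices at once. In Section \ref{BalanceSec} we balance the crossings by adding small loops to the walks. In Section \ref{MainSec} we choose the grid: one with equally spaced heights gives Herrera's theorems, and a polar one gives Theorem \ref{OptimalThm}.

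Several ideas here come from earlier work. The reduction to weighted shifts, the semicircle picture, the use of real rotations, and the plan of using inner orbits to reach the small weights are from \cite{H22,H24}. Reconnecting orbits by a slow rotation is Berg's technique (\cite{Berg75,Berg78}); see \cite{Loring} for a general treatment. Spreading a root of a unitary along a tower is a familiar form of that technique, used for instance by Putnam (\cite{Putnam}). The telescoping in Section \ref{BalanceSec} is in the spirit of the Eilenberg swindle. What we add is the balance criterion and the labeling that satisfies it, which replace both the braiding and the construction of nearby normal matrices.

The only facts used without proof are the classification of representations of $su(2)$ and the normal form of a real orthogonal matrix.

\section{Requisite $su(2)$ Representation Theory}\label{RepSec}

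See \cite{Hall} for the standard material. For $\lam\in\{0,\frac12,1,\dots\}$, the irreducible representation $S^\lam$ of spin $\lam$ acts on an orthonormal basis $e_{-\lam},e_{-\lam+1},\dots,e_\lam$ by
\begin{equation}\label{irrep}
S^\lam(\sigma_3)e_m=me_m,\qquad S^\lam(\sigma_+)e_m=\sqrt{(\lam+\tfrac12)^2-(m+\tfrac12)^2}\;e_{m+1},
\end{equation}
where $e_{\lam+1}=0$. The matrices $S^\lam(\sigma_1)$ and $S^\lam(\sigma_2)$ are the real and imaginary parts of $S^\lam(\sigma_+)$, and $\|S^\lam(\sigma_i)\|=\lam$. Every finite dimensional unitary representation is an orthogonal direct sum of these. We write $n_\lam S^\lam$ for the direct sum of $n_\lam$ copies of $S^\lam$.

\begin{lemma}\label{mult}
After a real orthogonal change of basis, $NT_N(\sigma_i)=\bigoplus_\lam n_\lam S^\lam(\sigma_i)$, where $\lam\geq0$ runs over $N/2, N/2-1,\dots$. For these $\lam$,
\begin{equation}\label{tail}
\sum_{\mu\geq\lam}n_\mu=\binom{N}{N/2+\lam},
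\end{equation}
and $n_\lam\geq n_{\lam+1}$ if $\lam\geq\frac12\sqrt N$.
\end{lemma}

\begin{proof}
The map $NT_N$ is the tensor product representation $(S^{1/2})^{\otimes N}$. Since $T_N(\sigma_3)$ and $T_N(\sigma_+)$ are real, the kernel of $T_N(\sigma_+)^\ast$ has a real orthonormal basis of eigenvectors of $T_N(\sigma_3)$. Applying powers of $T_N(\sigma_+)$ to these vectors and normalizing gives the required real basis.

Both sides of (\ref{tail}) equal the multiplicity of $\lam$ as an eigenvalue of $NT_N(\sigma_3)$. Taking differences,
\[n_\lam=\frac{2\lam+1}{N/2+\lam+1}\binom N{N/2+\lam},\qquad \frac{n_{\lam+1}}{n_\lam}=\frac{(2\lam+3)(N/2-\lam)}{(2\lam+1)(N/2+\lam+2)}.\]
The ratio is at most $1$ exactly when $N\leq4\lam^2+8\lam+2$.
\end{proof}

\section{The Reconnection Lemma}\label{ReconnectSec}

\begin{defn}
A \emph{shift system} is a finite orthonormal basis partitioned into sequences, called \emph{orbits}, together with numbers $w(e)\geq0$ and $z(e)\in\R$ for each basis vector $e$. Let $e^+$ be the vector following $e$ in its orbit, with $e^+=0$ if $e$ is last. The system defines the real matrices
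\[Se=w(e)e^+,\qquad Ze=z(e)e.\]
\end{defn}

By (\ref{irrep}), a direct sum $J$ of representations $S^\lam$ is a shift system with $S=J(\sigma_+)$, $Z=J(\sigma_3)$, and one orbit for each summand.

\begin{defn}
A \emph{labeling} of a shift system cuts each orbit into \emph{blocks}, which are non-empty runs of consecutive vectors, and gives each block a label. Each label $v$ carries numbers $a_v\geq0$ and $b_v\in\R$. We call $v$ \emph{active} if $a_v>0$. If a block $B$ with label $v$ is followed in its orbit by a block $B^+$ with label $v'$, we say that $B$ begins a \emph{step} $v\to v'$.
\end{defn}

\begin{lemma}\label{reconnect}
Let $\eps,\delta,\eta>0$. Suppose that a shift system has a labeling with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $e$ lies in a block labeled $v$, then $|w(e)-a_v|\leq\eps$ and $|z(e)-b_v|\leq\delta$.
\item Every block labeled $v$ has at least $\pi a_v/\eta$ vectors.
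\item If $v$ is active, then no orbit ends with a block labeled $v$, and for each $v'$ there are as many steps $v\to v'$ as steps $v'\to v$. If there are any such steps, then $|a_v-a_{v'}|\leq\eps$ and $|b_v-b_{v'}|\leq\delta$.
\end{enumerate}
Then there is a real normal matrix $S'$ commuting with a real self-adjoint matrix $Z'$ such that
\begin{equation}\label{conclusion}
\|S'-S\|\leq\tfrac32\eps+\eta,\qquad\|Z'-Z\|\leq\tfrac32\delta.
\end{equation}
\end{lemma}

\begin{proof}
Write the vectors of a block $B$ in order as $e_{B,1},\dots,e_{B,|B|}$. Let $H_v$ be the span of the blocks labeled $v$. Let $W_0$ and $Z_0$ act on $H_v$ as the scalars $a_v$ and $b_v$. Then $\|Z_0-Z\|\leq\delta$ by (i).

\medskip
\noindent\underline{Step 1: Pairing the steps.}
Let $\mathcal C$ be the set of blocks that begin a step $v\to v'$ with $v$ or $v'$ active. By (iii), $\mathcal C$ contains every block with an active label, and there is an involution $\iota$ of $\mathcal C$ that matches the steps $v\to v'$ with the steps $v'\to v$. Put $\iota B=B$ for $B\notin\mathcal C$.

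For $B\in\mathcal C$, the blocks $\iota B$ and $B^+$ have the same label. So the injective map $\iota B\mapsto B^+$ extends to a permutation $\rho$ of all the blocks that preserves labels. Define a permutation matrix $U$ by
\[Ue_{B,t}=e_{B,t+1}\quad(t<|B|),\qquad Ue_{B,|B|}=e_{\rho\iota B,1}.\]
Since $\rho\iota B=B^+$ on $\mathcal C$, we have $Ue=e^+$ whenever $e$ lies in a block with an active label. Hence $(S-UW_0)e=(w(e)-a_v)e^+$ for every basis vector $e\in H_v$, whether or not $v$ is active. The non-zero vectors $e^+$ are orthonormal, so
\[\|UW_0-S\|\leq\eps.\]

\noindent\underline{Step 2: Removing $\rho$ by a slow rotation.}
Fix a label $v$ that occurs, and let $h=h_v$ be the least length of a block labeled $v$. Let $P$ be the permutation matrix of $\rho$ on these blocks, with the sign of one column changed if necessary so that $\det P=1$. In a real orthonormal basis, $P$ is a direct sum of an identity matrix and plane rotations through angles in $[-\pi,\pi]$. Dividing the angles by $h$ gives a real orthogonal $R$ with
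\[R^h=P,\qquad\|R-I\|\leq\pi/h.\]

Define $G$ on $H_v$ as follows. For each $t\leq h$, it acts as $R$ on the span of the vectors $e_{B,t}$ with $B$ labeled $v$. It fixes the vectors $e_{B,t}$ with $t>h$. Then
\[f_{B,t}=\begin{cases}G^{\,h-t+1}e_{B,t},&t\leq h,\\ e_{B,t},&t>h\end{cases}\]
is a real orthonormal basis of $H_v$, and $f_{B,1}=\pm e_{\rho B,1}$.

Having done this for every label, put $U'=UG^{-1}$. By (ii),
\[\|(U'-U)W_0\|=\|(G^{-1}-I)W_0\|\leq\max_v\frac{\pi a_v}{h_v}\leq\eta.\]
Let $B$ have label $v$ and let $h=h_v$. If $t<h$, then $U'f_{B,t}=UG^{h-t}e_{B,t}=G^{h-t}e_{B,t+1}$. If $t\geq h$, then $U'f_{B,t}=Ue_{B,t}$. Therefore,
\begin{equation}\label{cycles}
U'f_{B,t}=f_{B,t+1}\quad(t<|B|),\qquad U'f_{B,|B|}=e_{\rho\iota B,1}=\pm f_{\iota B,1}.
\end{equation}

\noindent\underline{Step 3: Averaging over the cycles.}
For each set $\{B,\iota B\}$, consider the span of all the vectors $f_{B,t}$ and $f_{\iota B,t}$. These subspaces decompose the space orthogonally, and by (\ref{cycles}) each is invariant under $U'$. On this subspace let $W'$ and $Z'$ be the scalars $\frac12(a_v+a_{v'})$ and $\frac12(b_v+b_{v'})$, where $v,v'$ are the labels of $B,\iota B$.

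The matrices $U',W',Z'$ are real and commute, so $S'=U'W'$ is real and normal and commutes with $Z'$. Since $W_0$ and $Z_0$ are diagonal in the basis $f_{B,t}$, (iii) gives $\|W'-W_0\|\leq\eps/2$ and $\|Z'-Z_0\|\leq\delta/2$. Thus $\|Z'-Z\|\leq\frac32\delta$ and
\[\|S'-S\|\leq\|W'-W_0\|+\|(U'-U)W_0\|+\|UW_0-S\|\leq\tfrac12\eps+\eta+\eps.\qedhere\]
\end{proof}

\section{Balancing the Steps}\label{BalanceSec}

The semicircles of a representation all run in the direction of increasing $m$, so the obvious labeling does not satisfy (iii). The following example shows how loops correct this.

\begin{example}
Take three orbits that run forward along the rows $2$, $1$, $0$ of a grid. The top orbit crosses each edge of row $2$ once. Let the middle orbit also go once around each square between rows $1$ and $2$, moving backward along row $2$. This balances row $2$, and the vertical crossings of neighboring squares balance each other. The middle orbit now crosses each edge of row $1$ twice, so we let the bottom orbit go twice around each square between rows $0$ and $1$. Only row $0$ is left unbalanced, and this is allowed if its labels are inactive.
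\end{example}

\begin{defn}
A \emph{grid} for a shift system consists of the following data.
\begin{itemize}
\item The orbits are grouped into \emph{shells} $k=0,1,2,\dots$. We write $M_k$ for the number of orbits in shell $k$, and $F_k=M_k+M_{k+1}+\cdots$.
\item Each orbit is cut into consecutive, possibly empty, \emph{pieces} numbered in increasing order by $j\in\Z$. The \emph{corners} of piece $j$ of an orbit in shell $k$ are $(k,j)$, $(k,j+1)$, $(k+1,j+1)$ and $(k+1,j)$.
\item Each pair $v=(k,j)$ with $k\geq 0$ carries numbers $a_v\geq0$ and $b_v\in\R$, and $a_{(0,j)}=0$ for all $j$.
\end{itemize}
\end{defn}

\begin{lemma}\label{grid}
Let $\eps,\delta,\eta>0$ and let $q\geq0$ be an integer. Suppose that a shift system has a grid with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $F_{k+1}\leq qM_k$ for all $k\geq0$.
\item Every piece has at least $(4q+2)\lceil\pi a_v/\eta\rceil$ vectors, for each of its corners $v$.
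\item For every non-empty piece, the values of $w$ on its vectors and of $a$ at its corners lie in one interval of length $\eps$. The values of $z$ and of $b$ likewise lie in one interval of length $\delta$.
\end{enumerate}
Then there are $S'$ and $Z'$ as in Lemma \ref{reconnect}.
\end{lemma}

\begin{proof}
By (a), we can give each orbit an integer $p\in[0,q]$ so that the integers of shell $k$ add up to $F_{k+1}$. Consider piece $j$ of an orbit in shell $k$. If it has an active corner, use (b) to cut it into $4p+2$ blocks, each with at least $\max_v\lceil\pi a_v/\eta\rceil$ vectors, the maximum being over its corners. Label these blocks in order by the vertices of the walk
\[(k,j)\to(k,j+1)\ \underbrace{\to(k+1,j+1)\to(k+1,j)\to(k,j)\to(k,j+1)}_{\text{repeated $p$ times}}.\]
Any other non-empty piece becomes one block labeled $(k,j)$. Conditions (i) and (ii) of Lemma \ref{reconnect} hold by (c) and by construction. We now check (iii).

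Suppose that piece $j$ ends with an active label. This label is $(k,j+1)$, which is also a corner of piece $j+1$. So piece $j+1$ is non-empty and begins with the same label. Similarly, if a piece begins with an active label, then the preceding piece ends with it. Hence no orbit ends with an active label $v$, and a step between different pieces that involves $v$ has the form $v\to v$.

Every other step joins two adjacent corners of one piece, so the inequalities in (iii) follow from (c). It remains to count the crossings of an edge that has an active endpoint. Every piece that has this endpoint as a corner carries the full walk above. There are two kinds of edges.
\begin{itemize}
\item The step $(k,j)\to(k,j+1)$ occurs $p+1$ times in piece $j$ of each orbit of shell $k$, for a total of $F_{k+1}+M_k=F_k$. Here $k\geq1$, since an endpoint is active. The reverse step occurs $p$ times in piece $j$ of each orbit of shell $k-1$, also for a total of $F_k$.
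\item The step $(k,j)\to(k+1,j)$ occurs $p$ times in piece $j-1$ of each orbit of shell $k$. The reverse step occurs $p$ times in piece $j$ of the same orbit.
\end{itemize}
These steps occur nowhere else, so (iii) holds and Lemma \ref{reconnect} applies.
\end{proof}

When the shift system is a representation $J$, the matrices
\begin{equation}\label{Aprime}
A_1'=\tfrac1N\Re(S'),\qquad A_2'=\tfrac1N\Im(S'),\qquad A_3'=\tfrac1NZ'
\end{equation}
are self-adjoint and commute, and $A_1',iA_2',A_3'$ are real. By (\ref{conclusion}), $A_i'$ is within $(\frac32\eps+\eta)/N$ of $\frac1NJ(\sigma_i)$ for $i=1,2$, and within $\frac32\delta/N$ for $i=3$.

\section{Main Theorem}\label{MainSec}

\subsection{Proof of Main Results}

\begin{thm}\label{mainthm}
Let $N\geq1$ and $L=\lfloor1.045\,N^{4/7}\rfloor$. Let $J=\bigoplus_\lam n_\lam S^\lam$, where $\lam\in\{0,\frac12,1,\dots\}$, $n_\lam=0$ for $\lam>N/2$, and
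\[n_\lam\geq n_{\lam+L}\quad\text{for all }\lam\geq\tfrac12\sqrt N+1.\]
Put $A_i=\frac1NJ(\sigma_i)$. Then there are commuting self-adjoint matrices $A_i'$, with $A_1',iA_2',A_3'$ real, such that
\[\|A_1'-A_1\|,\ \|A_2'-A_2\|\leq5\,N^{-1/7},\qquad\|A_3'-A_3\|\leq N^{-3/7}.\]
\end{thm}

\begin{remark}
In \cite{H24} the constants are $6.286$ and $1.083$. There the spins are listed as $\lam_1<\lam_2<\cdots$ with spacing $1$ or $\frac12$, and the multiplicities satisfy $n_i\geq n_{i+L}$ starting from a spin of size at most $\frac12\sqrt N+1$. Both cases satisfy our hypothesis. For spacing $\frac12$, apply the inequality twice.
\end{remark}

\begin{proof}
Let $x=N^{1/7}$. If $x\leq10$, take $A_1'=A_2'=0$ and $A_3'=A_3$, which suffices because $\|A_i\|\leq\frac12\leq5/x$. So assume that $x>10$. Then $1.044x^4\leq L\leq1.045x^4$. Define
\[q=\Big\lfloor\frac N{4L}\Big\rfloor,\qquad h=\Big\lfloor\frac{2x}3\Big\rfloor,\qquad\Delta=(4q+2)h,\qquad\eta=\frac{\pi N}{2h}.\]
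We have $4q+2\leq x^3$ and $h>17x/30$, so $\Delta\leq\frac23x^4$ and $\eta<3x^6$.

Let $r_{-1}=r_0=0$, and let $r_k=\frac12\sqrt N+1+2kL$ for $k\geq1$. Shell $k$ consists of the orbits whose spin satisfies $r_k\leq\lam<r_{k+1}$. Piece $j$ of an orbit consists of its vectors $e_m$ with $j\Delta\leq m<(j+1)\Delta$. With $g(r,s)=\sqrt{\max(r^2-s^2,0)}$, put
\[a_{(k,j)}=g\big(r_{k-1},(|j|+1)\Delta\big),\qquad b_{(k,j)}=j\Delta.\]
We verify the conditions of Lemma \ref{grid} with $\eps=x^6$ and $\delta=\Delta$.

\medskip
\noindent\underline{Condition (a)}: If $\lam$ is in the range of shell $k+1$, then $\lam-2L$ is in the range of shell $k$ and $n_{\lam-2L}\geq n_\lam$. So $M_0\geq M_1\geq\cdots$. Shells with $k>q$ are empty, because $r_k>N/2$ for them. Hence $F_{k+1}\leq qM_k$.

\medskip
\noindent\underline{Condition (b)}: Let $v=(k',j')$ be an active corner of piece $j$ of an orbit of spin $\lam$ in shell $k$. Then $(|j'|+1)\Delta<r_{k'-1}\leq\lam$. So $[j\Delta,(j+1)\Delta]\subset[-\lam,\lam]$, and the piece has exactly $\Delta=(4q+2)h$ vectors. Also $a_v\leq\lam\leq N/2$, so $\lceil\pi a_v/\eta\rceil\leq h$. For an inactive corner there is nothing to check.

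\medskip
\noindent\underline{Condition (c)}: The statement for $z$ and $b$ is clear. By (\ref{irrep}), $w(e_m)=g(\lam+\frac12,|m+\frac12|)$. So, for piece $j$ of an orbit of spin $\lam$ in shell $k$, all the values of $w$ and $a$ in question have the form $g(r,s)$ with $s\geq0$ and
\[r_{k-1}\leq r\leq\lam+\tfrac12,\qquad u\Delta-\tfrac12\leq s\leq(u+2)\Delta,\]
where $u=\min(|j|,|j+1|)$. The lengths of these two ranges add up to at most
\[\tfrac12\sqrt N+4L+2\Delta+2<6x^4.\]
For $0\leq r\leq(N+1)/2$, the function $g^2$ is Lipschitz with constant $N+1$ in each variable. Thus any two of the values, $g_1$ and $g_2$, satisfy
\[|g_1-g_2|^2\leq|g_1^2-g_2^2|\leq6x^4(x^7+1)\leq x^{12}.\]

Lemma \ref{grid} now applies. Since $\frac32\eps+\eta<5x^6$ and $\frac32\delta\leq x^4$, the matrices (\ref{Aprime}) have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OgataThm}]
By Lemma \ref{mult}, Theorem \ref{mainthm} applies to $NT_N$ after a real orthogonal change of basis. This gives the $Y_{i,N}$.

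For $A=c_0I_2+\sum_{i=1}^3c_i\sigma_i$, define $Y_N(A)=c_0I+\sum_{i=1}^3c_iY_{i,N}$ as in \cite{H24}. These matrices commute. The map $Y_N$ respects adjoints because the $\sigma_i$ and $Y_{i,N}$ are self-adjoint. It respects transposes because $\sigma_i$ and $Y_{i,N}$ are both symmetric for $i=1,3$ and both antisymmetric for $i=2$. Finally,
\[\tfrac12\sum_{i=1}^3|c_i|^2\leq\Tr[A^\ast A]\leq2\|A\|^2.\]
So the Cauchy--Schwarz inequality gives
\begin{equation}\label{linear}
\|T_N(A)-Y_N(A)\|\leq2\|A\|\Big(\sum_{i=1}^3\|T_N(\sigma_i)-Y_{i,N}\|^2\Big)^{1/2},
\end{equation}
which is at most $2\sqrt{51}\,\|A\|N^{-1/7}\leq15\|A\|N^{-1/7}$.
\end{proof}

\subsection{The Optimal Rate}

The proofs of Herrera's theorems are now complete. For the tensor product representation we can do better, because its multiplicities decay so quickly that one loop per piece is enough. We also use a polar grid, which avoids the square root lost near the ends of the semicircles.

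\begin{proof}[Proof of Theorem \ref{OptimalThm}]
If $N\leq6400$, take $Y_{1,N}=Y_{2,N}=0$ and $Y_{3,N}=T_N(\sigma_3)$. So assume that $\sqrt N>80$, and let $L=\lceil\sqrt N\rceil\leq1.0125\sqrt N$. We work in the basis of Lemma \ref{mult}.

Shell $k$ consists of the orbits with $kL\leq\lam<(k+1)L$. In an orbit of spin $\lam$, put $r=\lam+\frac12$ and use (\ref{irrep}) to write
\[\big(w(e_m),\,m+\tfrac12\big)=r(\sin\theta,-\cos\theta),\qquad0<\theta\leq\pi.\]
Let $\theta_j=j\pi/(2L)$. Piece $j$ consists of the vectors with $\theta_j<\theta\leq\theta_{j+1}$, so it is empty unless $0\leq j<2L$. For $0\leq j\leq2L$ put
\[a_{(k,j)}=\max(kL\sin\theta_j-9L,\,0),\qquad b_{(k,j)}=-kL\cos\theta_j,\]
and put $a_{(k,j)}=b_{(k,j)}=0$ for other $j$. We verify the conditions of Lemma \ref{grid} with
\[q=1,\qquad\eps=11L,\qquad\delta=1.91L,\qquad\eta=6\pi L.\]

\noindent\underline{Condition (a)}: By (\ref{tail}), $F_k=\binom N{\lceil N/2\rceil+kL}$. If $t\geq0$ and $N/2+t\leq i\leq N$, then
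\[\binom N{i+1}\Big/\binom Ni=\frac{N-i}{i+1}\leq\frac{1-2t/N}{1+2t/N}\leq e^{-4t/N}.\]
Multiplying over $t=0,\dots,L-1$ gives $F_{k+1}\leq e^{-2L(L-1)/N}F_k\leq\frac12F_k$, which is trivially true if $F_{k+1}=0$. Hence $F_{k+1}\leq M_k$.

\medskip
\noindent\underline{Condition (c)}: Consider piece $j$ of an orbit in shell $k$, where $0\leq j<2L$. Let $\Omega$ be the polar rectangle with radii in $[kL,(k+1)L]$ and angles in $[\theta_j,\theta_{j+1}]$. It contains the points $(w(e_m),m+\frac12)$ of the piece. Since $kL\leq N/2\leq L^2/2$, its diameter is at most
\[L+\Big(\frac{L^2}2+L\Big)\frac\pi{2L}\leq1.9L.\]
At each corner $v$, the number $b_v$ is the second coordinate of a vertex of $\Omega$, and $a_v$ is the first coordinate lowered by at most $9L$. So (c) holds, because $1.9L+9L\leq\eps$ and $1.9L+\frac12\leq\delta$.

\medskip
\noindent\underline{Condition (b)}: Only pieces with $0\leq j<2L$ can have an active corner $v$. For such a piece, let $\bar\theta$ be the midpoint of $[\theta_j,\theta_{j+1}]$. The point $r(\sin\bar\theta,-\cos\bar\theta)$ lies in $\Omega$, so $r\sin\bar\theta\geq a_v+9L-1.9L\geq a_v+7L$. The numbers $m+\frac12$ of the orbit are all the points of $r+\Z$ in $(-r,r]$. Hence the number of vectors in the piece is at least
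\begin{align*}
r(\cos\theta_j-\cos\theta_{j+1})-1&=2r\sin\bar\theta\,\sin\frac\pi{4L}-1\\
&\geq\frac{r\sin\bar\theta}L-1\geq\frac{a_v}L+6\geq6\Big\lceil\frac{\pi a_v}\eta\Big\rceil.
\end{align*}

Lemma \ref{grid} now applies, with $\frac32\eps+\eta<36L<40\sqrt N$ and $\frac32\delta<3\sqrt N$. We take the $Y_{i,N}$ from (\ref{Aprime}) and define $Y_N$ as before. Its bound follows from (\ref{linear}), since $2\sqrt{40^2+40^2+3^2}<114$.

\medskip
\noindent\underline{The lower bound}: This is the usual uncertainty relation argument. Write $T_i=T_N(\sigma_i)$, and suppose that $\|T_i-Y_i\|\leq\gamma$ for commuting self-adjoint $Y_i$. As $T_3$ has the eigenvalue $\frac12$, the $Y_i$ have a joint unit eigenvector $\psi$ whose eigenvalues $y_i$ satisfy $y_3\geq\frac12-\gamma$. Also $\|(T_i-y_i)\psi\|\leq\gamma$. Using $[T_1,T_2]=\frac iNT_3$, we get
\[\tfrac12-2\gamma\leq\langle\psi,T_3\psi\rangle\leq N\,\big|\langle\psi,[T_1-y_1,T_2-y_2]\psi\rangle\big|\leq2N\gamma^2.\]
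If $\gamma<\frac15N^{-1/2}$, then $2\gamma+2N\gamma^2<\frac25+\frac2{25}<\frac12$, which is a contradiction.
\end{proof}

\end{document}
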